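\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mi}{\mathrm{mi}}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The Minimal Ideals of the Ellis Semigroup of an Arbitrary Constant Length Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

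\begin{abstract}
We count the minimal left ideals, and the idempotents in each of them, in the Ellis semigroup of every primitive aperiodic substitution of constant length. Each of the two numbers is either finite or $2^\cc$. We give a decidable criterion for which case holds, a formula in the finite case, and the complete list of pairs of numbers which occur. We also determine the structure group of the minimal ideals, which is built from a finite group and the adding machine. This extends results of Staynova \cite{Sta} and of Kellendonk and Yassawi \cite{KY1,KY2} on bijective and quasi-bijective substitutions. Our examples show that every positive integer is the number of minimal left ideals of a minimal PI cascade, which answers a question of Glasner and Glasner \cite{GG}.
\end{abstract}

\section{Introduction}

The minimal left ideals of the Ellis semigroup encode the proximal pairs of a dynamical system. Each of them is a disjoint union of copies of one group, the structure group, with one copy for each idempotent. So there are three things to calculate: the number $\mi$ of minimal left ideals, the number $q$ of idempotents in each, and the group.

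For substitutions of constant length, this has been done under restrictive hypotheses. Haddad and Johnson \cite{HJ} found $\mi=q=2$ for generalised Morse sequences. Staynova \cite{Sta} repaired their proof, showed that $\mi=2$ for bijective substitutions satisfying a partition condition of Martin, and calculated $q$ for them. Kellendonk and Yassawi treated all bijective substitutions \cite{KY1}, and recently the quasi-bijective ones \cite{KY2}, including the structure group. Barge and Kellendonk \cite{BK} calculated an almost automorphic example. These calculations rest on the scarcity of fibres over the adding machine which contain proximal pairs. In general there are uncountably many such fibres. Fuhrmann, Kellendonk and Yassawi \cite{FKY} showed that, for almost automorphic substitutions, this happens exactly when the system is not tame. Kellendonk \cite{Kel} showed that the structure group of a point-distal system has cardinality $2^\cc$, where $\cc=2^{\aleph_0}$, if proximality is not transitive and the differences of singular points do not generate an open subgroup.

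Here we treat every primitive aperiodic substitution of constant length. In Theorem \ref{main} we prove that each of $\mi$ and $q$ is either finite or $2^\cc$, and we calculate both from finite data. In Theorem \ref{group} we show that the structure group is always a semidirect product of the adding machine with an explicit group of functions into a finite group. It has cardinality $2^\cc$ unless the system is almost automorphic, with no condition on the singular points. The splitting holds in particular when the generalised height exceeds the height, a case left open in \cite{KY1}. In Theorem \ref{range} we show that the pairs $(\mi,q)$ which occur are exactly
\[
(1,2),\qquad (2,2),\qquad (n,k),\qquad (n,2^\cc),\qquad (2^\cc,2^\cc),
\]
where $n\geq1$ and $k\geq3$ are arbitrary integers. Glasner and Glasner \cite{GG} obtained minimal PI cascades with $2^n$, $\cc$ and $2^\cc$ minimal left ideals by a category argument, and asked whether every finite number occurs. Theorem \ref{range} answers this, and also gives explicit subshifts with $2^\cc$ minimal left ideals. We do not describe the elements of the Ellis semigroup outside its minimal ideals.

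Sections \ref{s:sub} and \ref{s:ellis} collect the background on substitutions and on the Ellis semigroup. Section \ref{s:factor} describes how the semigroup acts on the fibres over the adding machine. We count ideals and idempotents in Section \ref{s:count}, find the structure group in Section \ref{s:group}, and construct the examples in Section \ref{s:ex}.

\section{Substitution Dynamics Background}\label{s:sub}

Let $\theta$ be a substitution of length $r\geq2$ on a finite alphabet $\A$. A word is \emph{legal} if it occurs in some $\theta^n(a)$. Let $X=X_\theta\subset\A^\Z$ be the set of sequences all of whose subwords are legal, and let $\si$ be the shift. We call $\theta$ \emph{primitive} if, for some $n$, every $\theta^n(a)$ contains every letter. Then $(X,\si)$ is minimal, and we call $\theta$ \emph{aperiodic} if $X$ is infinite.

\begin{hyp}\label{hyp}
Throughout, $\theta$ is primitive, aperiodic and of constant length $r$.
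\end{hyp}

Let $\Z(r)$ be the group of $r$-adic integers $z=z_0z_1\ldots=\sum z_nr^n$. Its \emph{orbits} are the cosets of $\Z$. For a word $w=w_0\ldots w_{n-1}$ in the digits $0,\ldots,r-1$, put $[w]=\sum w_ir^i$. We use two classical theorems.

\begin{thm}[\cite{Mos}; see \cite{BSTY} for this form]
Every $x\in X$ can be written uniquely as $\si^d\theta(x')$ with $0\leq d<r$ and $x'\in X$.
\end{thm}

\begin{thm}[\cite{Dek}]\label{dekking}
The maximal equicontinuous factor of $X$ is the rotation by $(1,1)$ on $\Z(r)\times\Z_h$, where $\Z_h$ is cyclic of some order $h$ coprime to $r$.
\end{thm}

Iterating the first theorem gives unique digits $z_n$ and points $x^{(n)}\in X$, depending continuously on $x$, with
\[
x=\si^{[z_0\ldots z_{n-1}]}\theta^n(x^{(n)}).
\]
The map $\pi(x)=z_0z_1\ldots$ is a factor map onto $(\Z(r),+1)$. Write $F_z=\pi^{-1}(z)$, and note that $\theta F_z=F_{rz}$. If $z\notin\Z$, the blocks $\theta^n(x^{(n)}_0)$ exhaust $x$, so the letters $a_n=x^{(n)}_0$ give a bijection
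\begin{equation}\label{uncollared}
F_z\cong\{(a_n)\in\A^\N: a_n=\theta(a_{n+1})_{z_n}\text{ for all }n\}.
\end{equation}

To include the integers, we use the set $\B$ of legal three-letter words. Put $\be_n(x)=x^{(n)}_{-1}x^{(n)}_0x^{(n)}_1\in\B$. For a digit $d$, the word $\be_0(\si^d\theta x)$ depends only on $\be_0(x)$, and this defines a map $\psi_d:\B\to\B$. For a word of digits put $\psi_w=\psi_{w_0}\circ\dots\circ\psi_{w_{n-1}}$.

The \emph{kernel} of a map is the partition of its domain into level sets, and its \emph{rank} is the size of its image.

\begin{defn}[$S$, $c$, reducing word]
Let $S$ be the finite semigroup of the maps $\psi_w$ with $w$ nonempty, and let $c$ be the least rank in $S$. A word $w$ is \emph{reducing} if $\psi_w$ has rank $c$. We fix a reducing word $w_*$, and for each idempotent $e\in S$ we fix a nonempty word $w_e$ with $\psi_{w_e}=e$.
\end{defn}

Such semigroups of column maps are studied in \cite{BKY}. If $s\in S$ has rank $c$ and $s'\in S$, then $s's$ has the same kernel as $s$, and $ss'$ has the same image as $s$. In particular, a word containing a reducing word is reducing.

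\begin{lem}\label{coding}
The map $x\mapsto(z_n,\be_n(x))_{n\geq0}$ is a homeomorphism from $X$ onto the space of sequences $(z_n,\be_n)$ with $\be_n=\psi_{z_n}(\be_{n+1})$ for all $n$. If $|w|=n$ and $t=[w]-[z_0\ldots z_{n-1}]$, then $\si^tx$ has digits $wz_nz_{n+1}\ldots$, and $\be_i(\si^tx)=\be_i(x)$ for $i\geq n$.
\end{lem}

\begin{proof}
The map is continuous. It is injective because $z$ and $\be_n(x)$ determine $x$ on $[-r^n,r^n]$. Given a sequence as in the statement, choose $y\in X$ with $\be_0(y)=\be_n$. Then $\si^{[z_0\ldots z_{n-1}]}\theta^n(y)$ realises its first $n$ terms, and compactness gives surjectivity. The last assertion holds because $\si^tx=\si^{[w]}\theta^n(x^{(n)})$.
\end{proof}

We say that this $\si^t$ \emph{replaces the first $n$ digits by $w$}.

\begin{lem}\label{cut}
Every $z\in\Z(r)$ can be cut into nonempty words $z=w^0w^1w^2\ldots$ so that $\psi_{w^i}$ is the same idempotent $e$ for all $i\geq1$. Put $n_i=|w^0\ldots w^i|$. For $x\in F_z$ the word $\be_{n_i}(x)$ is independent of $i$, and it defines a bijection $F_z\to e\B$.
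\end{lem}

\begin{proof}
Colour the pair $n<n'$ by $\psi_{z_n\ldots z_{n'-1}}$. By Ramsey's theorem there is an infinite monochromatic set $0<n_0<n_1<\dots$, and its colour $e$ satisfies $e^2=e$. The solutions of $\be_{n_i}=e\be_{n_{i+1}}$ are the constant sequences in $e\B$. Now apply Lemma \ref{coding}.
\end{proof}

We say that $z$ is \emph{cut by $e$}, and call $\be_{n_i}(x)$ the \emph{label} of $x$. Every fibre is thus finite with at least $c$ points. Call $z$ \emph{singular} if $|F_z|>c$, and let $\Sigma$ be the set of singular points. If $w_*$ occurs infinitely often in $z$, then $e$ has rank $c$. So $w_*$ occurs only finitely often in each singular point, and $\Sigma$ has Haar measure zero.

\begin{defn}[doubled, ambiguous]
An idempotent $e\in S$ is \emph{doubled} if $e=\psi_v=\psi_w$ for two different words $v,w$ of the same length. It is \emph{ambiguous} if two elements of $S$ of rank $c$ have different kernels on $e\B$.
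\end{defn}

Both properties are decidable. For the first, note that the pairs $(\psi_v,\psi_w)$ with $|v|=|w|$ form a finite semigroup, and those with $v\neq w$ form the two-sided ideal generated by the $(\psi_d,\psi_{d'})$ with $d\neq d'$. Doubling is a version of the two-cycle condition of \cite{FKY}.

\begin{xmpl}
For the Thue-Morse substitution $0\mapsto0110$, $1\mapsto1001$, we have $c=2$ and $\Sigma=\Z$. The fibre $F_0$ consists of the four fixed points, with \emph{seeds} $x_{-1}\cdot x_0$ equal to $0\cdot0$, $0\cdot1$, $1\cdot0$ and $1\cdot1$.
\end{xmpl}

\section{The Ellis Semigroup}\label{s:ellis}

The \emph{Ellis semigroup} $E=E(X)$ is the closure of $\{\si^t:t\in\Z\}$ in $X^X$. Its elements commute with $\si$, and $|E|\leq2^\cc$. It acts coordinatewise on tuples $\bar x$, and $E\bar x$ is the orbit closure of $\bar x$. By a \emph{minimal ideal} we mean a minimal left ideal. Let $K$ be the union of the minimal ideals, and fix an idempotent $u\in K$. The following facts hold for all minimal systems.

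\begin{propn}[see \cite{Aus,EE}]\label{standard}
\begin{enumerate}
\item $K$ is a two-sided ideal, $Eu$ is a minimal ideal, and $G=uEu$ is a group with identity $u$, called the \emph{structure group}.
\item A minimal ideal $I$ equals $Ep$ for each $p\in I$. It is the disjoint union of the groups $u'I$, where $u'$ runs over its idempotents, and $pu'=p$ for all such $p$ and $u'$.
\item All minimal ideals have equally many idempotents. Each contains an idempotent $a$ with $ua=a$ and $au=u$.
\item Every point is fixed by an idempotent of $Eu$. A tuple fixed by $u$ has minimal orbit closure.
\item Points $x,y$ are proximal if and only if $px=py$ for some $p\in K$. For $p\in K$, the set $pX$ contains no two distinct proximal points.
\item A factor map induces a continuous epimorphism of Ellis semigroups. The images of the minimal ideals are the minimal ideals of the factor, and every idempotent in the image of a minimal ideal $I$ lifts to an idempotent of $I$.
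\end{enumerate}
\end{propn}

Let $\mi(\theta)$ be the number of minimal ideals, and $q(\theta)$ the number of idempotents in each. We will count them through the following well-known observation.

\begin{lem}\label{kerim}
The number $\mi(\theta)$ is the number of kernels of elements of $K$, and $q(\theta)$ is the number of images of elements of $Eu$.
\end{lem}

\begin{proof}
By Proposition \ref{standard}(2), all elements of a minimal ideal have the same kernel. If idempotents $u',u''\in K$ have the same kernel, then $u'u''=u'$, so they lie in the same minimal ideal. Every element of $Eu$ has the same image as the identity of its group. Finally, an idempotent map is determined by its kernel and image.
\end{proof}

There is a continuous homomorphism $\pi_*:E\to\Z(r)$ with $pF_z\subset F_{z+\pi_*p}$, and it maps $G$ onto $\Z(r)$. The subsemigroup $E_0=\pi_*^{-1}(0)$ contains all idempotents. It is closed in the product of the finite semigroups $F_z^{F_z}$, so its multiplication is jointly continuous. Hence $G_0=uE_0u$ is a compact topological group. We regard elements of $G$ as permutations of $uX$.

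Let $\Sigma'$ be the set of $z$ for which proximality is not transitive on $F_z$. Then
\begin{equation}\label{sigmaprime}
z\notin\Sigma'\iff\text{all elements of $K$ have the same kernel on $F_z$.}
\end{equation}
The implication from right to left follows from Proposition \ref{standard}(5). Conversely, let $z\notin\Sigma'$, let $x,y\in F_z$ be proximal, and let $u'\in K$ be an idempotent. Consecutive terms of $u'x,x,y,u'y$ are proximal, so $u'x$ and $u'y$ are proximal and hence equal.

\section{The Adding Machine Factor}\label{s:factor}

We now compare the action of $E$ on the fibres with the action of $S$ on $\B$.

\begin{lem}\label{rank}
For all $p\in E$ and $z\in\Z(r)$, we have $|\be_0(pF_z)|\geq c$. If $p\in K$, then $|pF_z|=c$, and so $\be_0$ is injective on $pF_z$.
\end{lem}

\begin{proof}
By Lemma \ref{cut}, $\be_0(F_z)=\psi_{w^0}e\B$ has at least $c$ elements, for every $z$. Choose $t\in\Z$ with $\be_0\si^t=\be_0p$ on the finite set $F_z$. Then $\be_0(pF_z)=\be_0(F_{z+t})$, which proves the first claim. The group $G$ permutes the sets $uF_z$ transitively, and they have $c$ points when $z\notin\Sigma$. So they all have $c$ points. The same holds for every idempotent of $K$, and every $p\in K$ has the kernel of such an idempotent.
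\end{proof}

In particular, every $p\in E$ is injective on non-singular fibres, and $\Sigma'\subset\Sigma$.

\begin{lem}\label{kernels}
Let $z$ be cut by $e$, and identify $F_z$ with $e\B$. For every $s\in S$ of rank $c$, some element of $K$ has the same kernel on $F_z$ as $s$. If $z\notin\Z$, then the kernel on $F_z$ of every element of $K$ arises in this way. Hence, for $z\notin\Z$, we have $z\in\Sigma'$ if and only if $e$ is ambiguous.
\end{lem}

\begin{proof}
Let $s=\psi_w$. For large $i$, let $\si^{t_i}$ replace the first $n_i$ digits of $z$ by $0\ldots0w$. For $n\leq n_i-|w|$, the word $\be_n(\si^{t_i}x)$ depends only on the image under $s$ of the label of $x$. So if $p$ is a cluster point of $(\si^{t_i})$, then $up\in K$ identifies all points which $s$ identifies. Both kernels have $c$ classes, so they agree.

Now let $z\notin\Z$ and $p\in K$, and choose $t$ with $\be_0\si^t=\be_0p$ on $F_z$. For large $i$, the map $\si^t$ replaces the first $n_i$ digits of $z$ by some word $w$. By Lemma \ref{rank}, $\psi_we$ has rank $c$ and has the same kernel on $F_z$ as $p$. The last claim follows from \eqref{sigmaprime}.
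\end{proof}

Recall that $X$ is \emph{almost automorphic} if the map to its maximal equicontinuous factor has a one-point fibre. In that case any two points in a common fibre of this map are proximal. The next fact is known (compare \cite[Section 2]{Kel}), and has a short proof here.

\begin{propn}\label{one}
We have $\mi(\theta)=1$ if and only if $X$ is almost automorphic.
\end{propn}

\begin{proof}
If $X$ is almost automorphic, then proximality is transitive, and $\mi(\theta)=1$ by \eqref{sigmaprime}. Conversely, let $\mi(\theta)=1$ and fix $s\in S$ of rank $c$. Applying Lemma \ref{kernels} to $s\psi_{w^0}$ on each fibre, we see that the continuous map
\[
X\to\Z(r)\times s\B,\qquad x\mapsto(\pi x,s\be_0(x)),
\]
is onto and has the same kernel as $u$. This kernel is shift invariant. So $\si$ induces a homeomorphism $(z,\be)\mapsto(z+1,\rho_z\be)$, where the permutation $\rho_z$ of $s\B$ depends continuously on $z$, hence only on finitely many digits. This factor is equicontinuous, and it has one-point fibres above every $z\notin\Sigma$.
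\end{proof}

Next, let $C\subset\Z(r)$ be a nonempty finite set of periodic digit sequences, and put $W=\pi^{-1}(C)$. Choose a common period $k$ such that each $z\in C$ equals $www\ldots$ with $|w|=k$ and $\psi_w$ idempotent. Put $R=r^k$ and $\Theta_z=\si^{[w]}\theta^k$. The label of $x\in F_z$ is $\be_0(x)$, and $x^{(k)}\in F_z$ has the same label. Therefore
\begin{equation}\label{Theta}
\Theta_zx=x\quad(x\in F_z),\qquad \Theta_z\si=\si^R\Theta_z.
\end{equation}

\begin{defn}[$\e_t$]
For $t\in\Z$, let $\e_t:W\to W$ send $x\in F_z$, where $z=www\ldots\in C$, to the point of $F_z$ with label $\psi_w(x_{t-1}x_tx_{t+1})$.
\end{defn}

These maps generalise the limits of $\si^{ir^n}$ used in \cite{Sta,KY1}.

\begin{propn}\label{eps}
The restriction of $E_0$ to $W$ is $\{\e_t:t\in\Z\}$. This finite set can be computed from $\theta$ and $C$.
\end{propn}

\begin{proof}
By \eqref{Theta}, $\si^{tR^n}x=\Theta_z^n\si^tx$, and this tends to $\e_tx$ by Lemma \ref{coding}. So $\e_t$ is the restriction of any cluster point of $(\si^{tR^n})_n$, and these lie in $E_0$. Conversely, given $p\in E_0$, choose $t$ with $\be_0\si^t=\be_0p$ on $W$. Since $px\in F_z$, its label is fixed by $\psi_w$, and so $px=\e_tx$.

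The map $\e_t$ is determined by the tuple $T(t)=(\be_0(\si^tx))_{x\in W}$. For $0\leq j<R$ we have $\si^{Rt+j}x=\si^{j+[w]}\theta^k(\si^tx)$ with $0\leq j+[w]\leq2R-2$. Hence $T(Rt+j)$ is an explicit function of $j$ and $T(t)$. The values of $T$ are obtained by closing $\{T(0),T(-1)\}$ under these $R$ functions.
\end{proof}

\section{Finding the Minimal Ideals and Idempotents}\label{s:count}

We first show that, in the presence of a doubled idempotent, adding the same integer to two words can have visibly different effects.

\begin{lem}\label{words}
Let $e$ be a doubled idempotent which is ambiguous (respectively, of rank greater than $c$). Then there are words $A_0,A_1,A_0',A_1'$ of the same length such that
\begin{enumerate}
\item $\psi_{A_0}=\psi_{A_1}=e$, and $A_0',A_1'$ are reducing;
\item $[A_0']-[A_0]=[A_1']-[A_1]$;
\item the restrictions of $e\psi_{A_0'}$ and $e\psi_{A_1'}$ to $e\B$ have different kernels (respectively, different images).
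\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi_v=\psi_w=e$, where $|v|=|w|=\ell$ and $\delta=[v]-[w]>0$. Lengthening $w_*$, assume $|w_*|=k\ell$. For a large $N$ and $0\leq j<r^{N\ell}$, let $\langle j\rangle$ be the word of length $N\ell$ with value $j$.

\emph{Case 1: kernels.} Take reducing words $w',w''$ whose maps have different kernels on $e\B$. If $\langle j\rangle$ ends with $w'$, then $\psi_{w_*\langle j\rangle}$ has the kernel of $\psi_{w'}$, and likewise for $w''$. For large $N$, these two conditions define two intervals of at least $\delta$ integers each. Moving from one to the other in steps of $\delta$, we find $j$ such that $A_0'=w_*\langle j\rangle$ and $A_1'=w_*\langle j+\delta\rangle$ satisfy (3). Take $A_0=v^kwv^{N-1}$ and $A_1=v^{k+N}$.

\emph{Case 2: images.} By primitivity, any element of $\B$ is mapped to any other by some element of $S$. So the sets $e\psi_{w'}\B$, with $w'$ reducing, cover $e\B$. They have $c<|e\B|$ elements each, so there are reducing words with $e\psi_{w'}\B\neq e\psi_{w''}\B$. These sets do not change if we add copies of $v$ on the left of the words, or any digits on the right. Thus we may assume that $w',w''$ have the same length $l$ and both begin with $v^\delta$.

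Now $\gcd(\delta,r^l)$ divides $r^\delta$, and hence divides $[w']-[w'']$. So there are non-negative integers $j'\equiv[w']$ and $j''\equiv[w'']$ modulo $r^l$ with $j'\equiv j''$ modulo $\delta$. For large $N$, the words $\langle j'\rangle$ and $\langle j''\rangle$ begin with $w'$ and $w''$. Moving from $j'$ to $j''$ in steps of $\delta$, we find $j$ such that $A_0'=\langle j\rangle w_*$ and $A_1'=\langle j+\delta\rangle w_*$ satisfy (3). Take $A_0=wv^{k+N-1}$ and $A_1=v^{k+N}$.
\end{proof}

We can now prove the first of our main theorems.

\begin{thm}\label{main}
Let $\theta$ be a primitive aperiodic substitution of constant length.
\begin{enumerate}
\item If $S$ contains a doubled ambiguous idempotent, then $\Sigma'$ is uncountable and $\mi(\theta)=2^\cc$. Otherwise, $\Sigma'\subset C+\Z$ for a nonempty finite set $C$ of periodic sequences. For any such $C$, the number $\mi(\theta)$ is the finite number of distinct kernels of the maps $\e_t$ of rank $c|C|$.
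\item If $S$ contains a doubled idempotent of rank greater than $c$, then $\Sigma$ is uncountable and $q(\theta)=2^\cc$. Otherwise, $\Sigma\subset C+\Z$ for a nonempty finite set $C$ of periodic sequences. For any such $C$, the number $q(\theta)$ is the finite number of distinct images of the maps $\e_t$ of rank $c|C|$.
\end{enumerate}
Both numbers can be computed from $\theta$.
\end{thm}

\begin{proof}
Suppose first that there is an idempotent $e$ of the stated kind. Take the words of Lemma \ref{words}. Let $L$ be their length and $t$ the common difference in part (2) of that lemma. For $P\subset\N$, let $z_P$ be the concatenation whose $n$th block is $A_1$ if $n\in P$, and $A_0$ otherwise. These uncountably many points are cut by $e$. So they lie in $\Sigma$, and if $e$ is ambiguous they lie in $\Sigma'$ by Lemma \ref{kernels}.

If the $n$th block of $z_P$ is $A_i$, then $\si^{tr^{Ln}}$ replaces it by $A_i'$ and changes no other digit. So if $x\in F_{z_P}$ has label $\be$, then
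\[
\be_{Lj}(\si^{tr^{Ln}}x)=e\psi_{A_i'}(\be)\qquad(0\leq j<n).
\]
For a non-principal ultrafilter $\mathcal U$ on $\N$, let $p_{\mathcal U}\in E_0$ be the limit of $\si^{tr^{Ln}}$ along $\mathcal U$. On the labels of $F_{z_P}$ it acts as $e\psi_{A_1'}$ if $P\in\mathcal U$, and as $e\psi_{A_0'}$ if $P\notin\mathcal U$. In particular it has rank $c$ there. By Lemma \ref{rank}, $up_{\mathcal U}\in K$ has the same kernel on $F_{z_P}$ as $p_{\mathcal U}$, and $p_{\mathcal U}u\in Eu$ has the same image in $F_{z_P}$. So $\mathcal U$ can be recovered from the kernel of $up_{\mathcal U}$ in case (1), and from the image of $p_{\mathcal U}u$ in case (2). There are $2^\cc$ such ultrafilters and $|E|\leq 2^\cc$, so Lemma \ref{kerim} gives the claim.

Now suppose there is no such idempotent. Let $z$ be cut by an idempotent $e$ which is not doubled. For $i\geq1$, the words $w^iw_e$ and $w_ew^i$ have the same length and both give the map $e$, so they are equal. Thus every such $w^i$ is a power of the primitive root of $w_e$, and $z=w^0w_ew_e\ldots$. So, using Lemma \ref{kernels} in case (1), we may let $C$ consist of $0$ and the sequences $www\ldots$ with $w$ a cyclic permutation of some $w_e$.

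Let $C$ be any set as in the statement. In case (1), the kernel of an element of $K$ is determined by its restriction to $W$, by \eqref{sigmaprime} and shift invariance. In case (2), the image of an idempotent of $Eu$ is determined by its intersection with $W$, since it is shift invariant and contains all non-singular fibres. By Lemma \ref{rank} and Proposition \ref{eps}, every idempotent of $K$ restricts to some $\e_t$ of rank $c|C|$. Conversely, if $p\in E_0$ restricts to such an $\e_t$, then $up$ has the same kernel on $W$ as $\e_t$, and $puX\cap W=\e_tW$. The formulas follow from Lemma \ref{kerim}, and computability follows from Proposition \ref{eps}.
\end{proof}

\begin{xmpl}\label{bij}
Let $\theta$ be bijective, so that each column map $a\mapsto\theta(a)_d$ is a permutation. Passing to a power, assume that $\theta(a)$ begins and ends with $a$. Then $c=|\A|$ and we may take $C=\{0\}$. The set $W$ consists of the fixed points, and $\e_tx$ has seed $x_{t-1}\cdot x_t$. The kernel of $\e_t$ is that of $x\mapsto x_0$ for $t>0$, and that of $x\mapsto x_{-1}$ for $t<0$. These differ by aperiodicity. So $\mi(\theta)=2$, and $q(\theta)$ is the number of distinct sets $\{\theta^k(a)_j\theta^k(a)_{j+1}:a\in\A\}$. This is the setting of \cite{Sta,KY1}. For Thue-Morse the sets are $\{00,11\}$ and $\{01,10\}$, so $(\mi,q)=(2,2)$.
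\end{xmpl}

\section{Finding the Structure Group}\label{s:group}

When there is one singular orbit, the method of \cite{KY1} produces elements of $G_0$ which act above a single orbit, by conjugating products of idempotents. In general such a product may act above uncountably many orbits. To separate them, we cover $\Sigma$ by finitely many irreducible sets, and show that these sets are rigid under translation.

\begin{defn}[stratum]
Write $y\preceq z$ if there are $f,f'\in E$ such that $fF_y\subset F_z$ and $f'f$ is the identity on $F_y$. This is a preorder. Put $D(y)=\{z:y\preceq z\}$. If $y$ is singular, we call $D(y)$ a \emph{stratum}.
\end{defn}

Each stratum is a union of orbits contained in $\Sigma$. If $y\notin\Sigma$, then $u$ is the identity on $F_y$, and taking $f\in G$ and $f'=f^{-1}$ shows that $D(y)=\Z(r)$. Note also that multiplication by $r$ is an automorphism of $\Z(r)/\Z$.

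\begin{lem}\label{finite}
There are finitely many strata. Regarded as subsets of $\Z(r)/\Z$, they are permuted by multiplication by $r$.
\end{lem}

\begin{proof}
Merging words in Lemma \ref{cut}, we may assume that all the $n_i$ have the same residue modulo $|w_e|$. Suppose $y$ and $z$ have the same $e$ and the same residue, with cutting points $n_i$ and $n_j'$. For each $j$ choose $n_i\geq n_j'$. Let $\si^{t_j}$ replace the first $n_i$ digits of $y$ by the first $n_j'$ digits of $z$ followed by a power of $w_e$. For $x\in F_y$, the points $\si^{t_j}x$ tend to the point of $F_z$ with the same label. The same can be done from $z$ to $y$, so $y\preceq z\preceq y$. This proves finiteness.

The map $\theta$ conjugates $(X,\si)$ to $(\theta X,\si^r)$ and sends $F_y$ to $F_{ry}$. The elements of $E$ above the clopen subgroup $r\Z(r)$ are exactly the limits of powers of $\si^r$. Hence $y\preceq z$ if and only if $ry\preceq rz$. So $rD(y)+\Z=D(ry)$, which gives the second claim.
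\end{proof}

\begin{lem}\label{irred}
Let $D,D_1,\ldots,D_l$ be strata and let $\tau_j\in\Z(r)$. If $D\subset\bigcup_j(D_j+\tau_j)$, then $D\subset D_j+\tau_j$ for some $j$.
\end{lem}

\begin{proof}
Let $D=D(y)$, and let $O$ be the orbit closure of a tuple listing $F_y$. The entries of any $\bar x\in O$ lie above a common point $\pi(\bar x)$. By the definition of $\preceq$, the stratum $D$ is the image under $\pi$ of the set of transitive points of $O$, that is, the points with dense orbit. This set is residual in $O$. The maps $\bar x\mapsto F_{\pi(\bar x)-\tau_j}$ are upper semicontinuous, so by Fort's theorem \cite{For} they are continuous for the Hausdorff metric at a residual set of points. Choose a transitive point $\bar x$ at which they are all continuous. Put $z=\pi(\bar x)$, and choose $j$ with $z-\tau_j\in D_j$.

Let $z'\in D$, say $z'=\pi(\bar x')$ with $\bar x'$ transitive. Take $f,f'\in E$ with $f\bar x=\bar x'$ and $f'\bar x'=\bar x$. Along a net with $\si^t\to f'f$, we have $\si^t\bar x\to\bar x$, and therefore
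\[
\si^tF_{z-\tau_j}=F_{\pi(\si^t\bar x)-\tau_j}\longrightarrow F_{z-\tau_j}.
\]
So $f'f$ permutes the finite set $F_{z-\tau_j}$, and a power of $f'f$ is the identity on it. Since $fF_{z-\tau_j}\subset F_{z'-\tau_j}$, we get $z-\tau_j\preceq z'-\tau_j$. Hence $z'-\tau_j\in D_j$.
\end{proof}

\begin{lem}\label{rigid}
There is an integer $m\geq1$, coprime to $r$, such that $m\tau\in\Z$ whenever $D+\tau=D'$ for two strata $D,D'$.
\end{lem}

\begin{proof}
Suppose first that $D+\tau=D$, and pick $y\in D$. Then $y+k\tau\in\Sigma$ for all $k\in\Z$. Consider the homomorphisms $\xi_n(z)=[z_0\ldots z_{n-1}]/r^n$ from $\Z(r)$ to $\R/\Z$, and put $M=r^{|w_*|}$. There is an open arc $I$ of length $1/M$ such that, for $n\geq|w_*|$, the word $z_0\ldots z_{n-1}$ ends with $w_*$ whenever $\xi_n(z)\in I$.

Let $(\xi,\xi')$ be a limit point of $(\xi_n(\tau),\xi_n(y))$. If the order of $\xi$ were infinite or greater than $M$, then some $\xi'+k\xi$ would lie in $I$. The word $w_*$ would then occur infinitely often in the singular point $y+k\tau$, which is impossible. Hence $\xi_n(M!\,\tau)\to0$. Let $k_n$ be an integer of least absolute value congruent to $M!\,\tau$ modulo $r^n$. Then $k_n=o(r^n)$ and $k_{n+1}\equiv k_n$ modulo $r^n$. So $k_n$ is eventually constant, and $M!\,\tau\in\Z$. As $\Z(r)$ is torsion free, the stabiliser of $D$ in $\Z(r)/\Z$ is finite.

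The classes of the elements $\tau$ in the statement form finitely many cosets of such stabilisers. By Lemma \ref{finite}, this finite set is permuted by multiplication by $r$. So we may take $m=r^k-1$ for a suitable $k\geq1$.
\end{proof}

Fix this $m$, and let $\Lambda=\frac1m\Z\subset\Z(r)$.

\begin{defn}[cross-ratio, $\Gamma$]
Let $a,a'\in uE$ and $b,b'\in Eu$, with $\pi_*b=\pi_*b'=\tau$. We call
\[
[a,a';b,b']=(ab)^{-1}(ab')(a'b')^{-1}(a'b)\in G_0
\]
a \emph{cross-ratio at $\tau$}. Let $\Gamma$ be the closed subgroup of $G_0$ generated by all cross-ratios.
\end{defn}

The group $\Gamma$ plays the part of the normal closure of the little structure group in \cite{KY1,KY2}. It is normal in $G$, because conjugation by $g\in G$ is continuous on $G_0$ and $g^{-1}[a,a';b,b']g=[a,a';bg,b'g]$.

A cross-ratio sends $x\in uF_z$ to $x''$, where $x',x''$ are the unique points of $uF_z$ with
\begin{equation}\label{zigzag}
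a'b'x'=a'bx,\qquad abx''=ab'x'.
\end{equation}
So its action on $uF_z$ depends on $b,b'$ only through their restrictions to $F_z$. This action is trivial if $a$ and $a'$ have the same kernel on $F_{z+\tau}$, and in particular if $z+\tau\notin\Sigma$.

For $C\subset\Z(r)$, put $U_C=u\pi^{-1}(C)$. The next lemma shows that no new sets arise from intersections of translated strata.

\begin{lem}\label{purity}
Let $C$ be finite and let $N$ be a group of permutations of $U_C$. Let $B(C,N)$ be the set of $\tau$ such that the restriction to $U_C$ of some cross-ratio at $\tau$ is not in $N$. Then $B(C,N)$ is a union of sets $D-z$, where $D$ is a stratum and $z\in C$.
\end{lem}

\begin{proof}
Write $B=B(C,N)$ and let $\tau\in B$. It suffices to find $z\in C$ with $D(z+\tau)-z\subset B$. Indeed, this set contains $\tau$. Moreover $z+\tau$ must then be singular, because $B$ lies in the null set $\Sigma-C$.

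Suppose there is no such $z$. Then for each $z\in C$ there is $\tau_z\notin B$ with $z+\tau\preceq z+\tau_z$. So there is $p_z=f_z'f_z\in E_0$ which is the identity on $F_{z+\tau}$, where $\pi_*f_z=\tau_z-\tau$. Put $J=\bigcup_{z\in C}E_0p_zE_0$. Take any cross-ratio $[a,a';b,b']$ at $\tau$, and define
\[
\Phi(p)=[a,a';pb,pb']\big|_{U_C}\qquad(p\in E_0).
\]
This function has two properties:
\begin{enumerate}
\item[(i)] $\Phi(J)\subset N$;
\item[(ii)] for $z\in C$, the permutation $\Phi(p)$ preserves $uF_z$, and its restriction there depends only on the restriction of $p$ to $F_{z+\tau}$.
\end{enumerate}
Property (ii) follows from \eqref{zigzag}. For (i), note that $\Phi(p'p_zp'')$ is the restriction of
\[
[ap'f_z',\,a'p'f_z';\,f_zp''b,\,f_zp''b'],
\]
which is a cross-ratio at $\tau_z\notin B$.

For any function $\Psi$ with properties (i) and (ii), and any $z\in C$, put
\[
(\Delta_z\Psi)(p)=\Psi(p)\,\Psi(p_zp)^{-1}.
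\]
Then $\Delta_z\Psi$ again has both properties. By (ii), all its values are trivial on $uF_z$. They are also trivial on any $uF_y$ on which all values of $\Psi$ are trivial. By (i), $(\Delta_z\Psi)(\mathrm{id})\in\Psi(\mathrm{id})N$.

Apply the operators $\Delta_z$, $z\in C$, to $\Phi$ in turn. The result is identically trivial, and its value at $\mathrm{id}$ lies in $\Phi(\mathrm{id})N$. Hence $\Phi(\mathrm{id})\in N$. The cross-ratio was arbitrary, so $\tau\notin B$, a contradiction.
\end{proof}

\begin{propn}\label{product}
A permutation of $uX$ which agrees on each set $U_{z+\Lambda}$ with some element of $\Gamma$ belongs to $\Gamma$.
\end{propn}

\begin{proof}
Since $\Gamma$ is compact, it suffices to match the permutation above finitely many distinct cosets of $\Lambda$. Let $C_1,\ldots,C_l$ be sets of representatives of the $m$ orbits in each of these cosets. As $\Gamma$ commutes with $\si$, it suffices to work on the finite sets $U_{C_i}$. Let $N_i$ consist of the restrictions to $U_{C_i}$ of those elements of $\Gamma$ which are trivial on $U_{C_j}$ for all $j\neq i$. We must show that $N_i$ is the whole restriction of $\Gamma$ to $U_{C_i}$, that is, that $B_i=B(C_i,N_i)$ is empty.

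Suppose $\tau\notin B_j$ for all $j\neq i$. Then any cross-ratio at $\tau$ can be multiplied by elements of $\Gamma$ so as to become trivial on each $U_{C_j}$, $j\neq i$, without changing on $U_{C_i}$. So $\tau\notin B_i$, and we have shown that
\[
B_i\subset\bigcup_{j\neq i}B_j.
\]
Write each $B_i$ as in Lemma \ref{purity}. By Lemma \ref{finite}, only finitely many sets $D-z$ appear. If any appears, choose one which is maximal under inclusion among all of them, say with $z\in C_i$. By Lemma \ref{irred}, it is contained in one of the sets $D'-z'$ appearing in some $B_j$ with $j\neq i$. By maximality $D-z=D'-z'$. Then $z-z'\in\Lambda$ by Lemma \ref{rigid}, which is false. So all the $B_i$ are empty.
\end{proof}

It remains to identify $G/\Gamma$. We first record an observation. Let $Y$ be a minimal system which is a factor of a subsystem of a power of $X$, so that $E$ maps onto $E(Y)$. Then:
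\begin{equation}\label{trivial}
\text{if $\Gamma$ fixes $uY$ pointwise, then $E(Y)$ has one minimal ideal.}
\end{equation}
Indeed, in any minimal ideal of $E$ take the idempotent $a$ of Proposition \ref{standard}(3). Given $y\in Y$, take an idempotent $b\in Eu$ with $by=y$. Then $ab=[u,a;b,u]\in\Gamma$, so $ay=ab(uy)=uy$. Thus $a$ and $u$ have the same image in $E(Y)$.

\begin{propn}\label{eta}
There are an integer $h$ coprime to $r$ and an epimorphism $\eta=(\pi_*,\chi):G\to\Z(r)\times\Z_h$ with kernel $\Gamma$. If $g\in G_0$ is trivial on $U_\Lambda$, then $\chi(g)=0$.
\end{propn}

\begin{proof}
Elements of $\Lambda$ are rational, so we may choose a set $C$ of periodic representatives of $\Lambda/\Z$. We use the notation of \eqref{Theta}. Let $\bar x$ be a tuple listing $U_C$. Its orbit closure $\widetilde X$ is minimal. Let $\Theta$ act by $\Theta_z$ on the coordinates listing $uF_z$. By \eqref{Theta}, $\Theta\widetilde X\subset\widetilde X$.

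For $g\in\Gamma$, the tuple $g\bar x\in\widetilde X$ is obtained from $\bar x$ by permuting the coordinates listing each $uF_z$ among themselves. These coordinate permutations form a finite group $N$. They commute with $\si$ and $\Theta$, and preserve $\widetilde X$ by minimality. Put $Y=\widetilde X/N$, an infinite minimal system.

We claim that $Y$ is conjugate to a substitution system satisfying Hypothesis \ref{hyp}, with length $R$. For $\bar y\in\widetilde X$, let $\lambda(\bar y)$ be the $N$-orbit of the tuple of words $y_{-1}y_0y_1y_2$, where $y$ runs over the entries of $\bar y$. Suppose $\lambda(\si^t\bar y)=\lambda(\si^t\bar y')$ for all $t$. Since $\widetilde X=Eu\bar x$, Lemma \ref{rank} shows that $N$ acts freely on the tuples of three-letter words which occur. Consecutive windows overlap in three letters, so the element of $N$ matching the windows of $\bar y$ and $\bar y'$ does not depend on $t$. Hence $\bar y\mapsto(\lambda(\si^t\bar y))_t$ identifies $Y$ with a subshift. For $0\leq j<R$, the letter $\lambda(\si^j\Theta\bar y)$ depends only on $j$ and $\lambda(\bar y)$. So $\Theta$ acts on this subshift as a substitution of length $R$. The iterated images of a letter are arbitrarily long words of the minimal subshift $Y$. So the substitution is primitive and generates $Y$, as claimed.

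The points of $uY$ are the classes of the tuples $g'\bar x$ with $g'\in G$. An element $g\in G$ fixes the class of $g'\bar x$ if and only if $g'^{-1}gg'\bar x\in\Gamma\bar x$. As $\Gamma$ is normal, this says that $g$ agrees with an element of $\Gamma$ on $g'U_\Lambda=U_{\pi_*g'+\Lambda}$. By Proposition \ref{product}, the pointwise stabiliser of $uY$ in $G$ is exactly $\Gamma$.

By \eqref{trivial}, Proposition \ref{one} and Theorem \ref{dekking}, $Y$ is a proximal extension of a rotation on $\Z(R)\times\Z_h=\Z(r)\times\Z_h$. The action of $E$ on this rotation gives a continuous epimorphism $\eta$ with $\eta(\si)=(1,1)$. Its first coordinate is $\pi_*$, and it is still onto when restricted to $G$. If $g\in G$ fixes a point of $Y$, then $\eta(g)=0$. Conversely, if $\eta(g)=0$ and $y\in uY$, then $y$ and $gy$ are proximal points of $uY$, so they are equal. Both assertions follow.
\end{proof}

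The integer $h$ corresponds to the generalised height of \cite{KY1}. We arrive at our second main theorem.

\begin{thm}\label{group}
Let $\theta$ be a primitive aperiodic substitution of length $r$. There are positive integers $m,h$ coprime to $r$, a finite group $H$, an automorphism $\alpha$ of $H$, and an $\alpha$-invariant epimorphism $\chi:H\to\Z_h$, such that
\[
G\;\cong\;\Big\{\varphi:\Z(r)\to H\ \Big|\ \varphi\big(z+\tfrac1m\big)=\alpha(\varphi(z))\text{ for all }z,\ \ \chi\circ\varphi\text{ is constant}\Big\}\rtimes\Z(r).
\]
The functions are subject to no other condition and are multiplied pointwise, $\Z(r)$ acts by translation, and the projection to $\Z(r)$ is $\pi_*$. The group $\ker\chi$ is trivial if and only if $X$ is almost automorphic. In all other cases $|G|=2^\cc$.
\end{thm}

\begin{proof}
Let $H$ be the restriction of $G_0$ to $U_\Lambda$. It is finite, since $\Lambda$ consists of $m$ orbits. By Proposition \ref{eta}, $\chi$ induces an epimorphism $H\to\Z_h$, whose kernel is the restriction of $\Gamma$. Choose $\gamma\in G$ with $\eta(\gamma)=(\frac1m,0)$. It preserves $U_\Lambda$, and we put $\alpha(g)=\gamma^{-1}g\gamma$ for $g\in H$. As $\Lambda$ is infinite cyclic, we can choose $g_z\in G$, for all $z\in\Z(r)$, such that
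\[
\eta(g_z)=(z,0),\qquad g_{z+1/m}=g_z\gamma.
\]
For $g\in G_0$, let $\varphi_g(z)\in H$ be the restriction of $g_z^{-1}gg_z$. The sets $g_zU_\Lambda=U_{z+\Lambda}$ cover $uX$. So $g\mapsto\varphi_g$ is an injective homomorphism into the group of functions in the statement.

To see that it is onto, take such a function $\varphi$. After multiplying by some $\varphi_g$, we may assume that $\chi\circ\varphi=0$. The map $g_z\varphi(z)g_z^{-1}$ on $U_{z+\Lambda}$ then depends only on the coset $z+\Lambda$, and agrees with an element of $\Gamma$. By Proposition \ref{product}, these maps together form an element $g\in\Gamma$, and $\varphi_g=\varphi$.

For $\tau\in\Z(r)$, let $\rho(\tau)$ be the permutation of $uX$ which equals $g_{z+\tau}g_z^{-1}$ on $U_{z+\Lambda}$. This again depends only on the coset, and $\rho(\tau+\tau')=\rho(\tau)\rho(\tau')$. On $U_{z+\Lambda}$, the permutation $g_\tau^{-1}\rho(\tau)$ agrees with $g_\tau^{-1}g_{z+\tau}g_z^{-1}\in\ker\eta=\Gamma$. So $\rho(\tau)\in G$ by Proposition \ref{product}, and $\rho$ splits $\pi_*$. The function attached to $\rho(\tau)^{-1}g\rho(\tau)$ is $z\mapsto\varphi_g(z+\tau)$. This proves the isomorphism.

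Since $\Gamma$ is normal, it is trivial exactly when its restriction $\ker\chi$ is. If $\Gamma$ is trivial, then $\mi(\theta)=1$ by \eqref{trivial}. If $\mi(\theta)=1$, then all cross-ratios are trivial by \eqref{zigzag}. Now apply Proposition \ref{one}. Finally, $\Gamma\cong(\ker\chi)^{\Z(r)/\Lambda}$, which has $2^\cc$ elements if $\ker\chi$ is non-trivial.
\end{proof}

\begin{rmk}
Take $C$ as in the proof of Proposition \ref{eta}. Then $H$ is the maximal subgroup at $u|_W$ of the finite monoid $\{\e_t\}$ of Proposition \ref{eps}. For Thue-Morse, the only stratum is $\Z$, so we may take $m=1$. Here $H=\Z_2$ and $h=1$, and we recover the group $\Z_2^{\Z(4)/\Z}\rtimes\Z(4)$ of \cite{KY1}.
\end{rmk}

\section{The Examples}\label{s:ex}

We finish by finding all possible pairs $(\mi,q)$. There is a restriction when $q$ is small. The last step of its proof is the link between asymptotic pairs and minimal ideals used in \cite{BK,KY1}.

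\begin{propn}\label{two}
We always have $q(\theta)\geq2$. If $q(\theta)=2$, then $\mi(\theta)\leq2$.
\end{propn}

\begin{proof}
An infinite subshift contains two distinct asymptotic points. So $uX\neq X$ and $\Sigma\neq\emptyset$, and $q(\theta)\geq2$ by Proposition \ref{standard}(4).

Suppose that $u,u'$ are the only idempotents of $Eu$. Then $X=uX\cup u'X$, and $\Sigma/\Z$ is finite by Theorem \ref{main}. Let $E^+$ be the semigroup of cluster points of $\si^t$ as $t\to+\infty$. We claim that no $p\in E^+$ is onto. If $p$ is onto and $\tau=\pi_*p$, then $pF_{z-\tau}=F_z$ for all $z$, so $\Sigma-\tau\subset\Sigma$. Hence $k\tau\in\Z$ for some $k\geq1$. The element $\si^{-k\tau}p^k\in E^+$ permutes each fibre, so one of its powers fixes a tuple $\bar x$ listing a singular fibre. Thus $\bar x$ is recurrent and not periodic. Its orbit closure therefore has no isolated points, and has uncountably many transitive points. Each of these lists more than $c$ distinct points of a fibre. This is impossible, as $\Sigma$ is countable.

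Let $p\in E^+$. Each of $puX$ and $pu'X$ equals $uX$ or $u'X$, and by the claim they coincide. So $pX$ contains no two distinct proximal points. Suppose that $x,y$ are positively proximal but not positively asymptotic. Then there are $t_i\to+\infty$ such that $x$ and $y$ differ at $t_i$ and agree at the next $i$ places. A cluster point of $(\si^{t_i})$ sends $x,y$ to distinct asymptotic points, a contradiction. So every element of $E^+$ identifies exactly the positively asymptotic pairs.

The same argument applies as $t\to-\infty$. Elements of $K$ are not powers of $\si$, so they are cluster points in one of the two directions. Hence they have at most two kernels.
\end{proof}

In each of the following examples, $X$ contains two distinct fixed points which agree at all negative indices. This ensures aperiodicity.

\begin{xmpl}\label{toep}
For $k\geq2$, let $\theta(a)=a\,0\,1\ldots(k-1)$ on $\{0,\ldots,k-1\}$. All columns but the first are constant, so $c=1$ and $\Sigma=\Z$ by \eqref{uncollared}. The fibre $F_0$ consists of the $k$ fixed points with seeds $(k-1)\cdot a$. Each is the image of a constant map $\e_t$. By Theorem \ref{main}, $(\mi,q)=(1,k)$.
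\end{xmpl}

\begin{xmpl}\label{family}
Let $n\geq2$ and $k\geq3$. In the cyclic group of order $(n-1)k$, choose an element $s$ of order $n-1$, and a set $V$ of $k-1$ elements containing $0$ and $s$. Let $Q$ be the subgroup generated by $V$. Form a sequence $0=v_0,v_1,\ldots,v_l=0$ by taking the elements of $V$ in turn and adding each one $|Q|$ times. On $\A=Q\times\{0,1\}$, define
\[
\theta(g,j)=(g,j)\,(g,1)\,\prod_{i=1}^{n-1}(g+ijs,0)\,\prod_{i=1}^{l}(g+v_i,0),
\]
where the products are concatenations. We show that $(\mi,q)=(n,k)$.

The word $\theta(g,j)$ contains $(g,j)$, $(g,1)$ and all $(g+v,0)$ with $v\in V$, so $\theta$ is primitive. It commutes with the translation action of $Q$. Every column but the first has a single $Q$-orbit as its image. So by \eqref{uncollared}, $c=|Q|$ and $\Sigma\subset\Z$.

Give the word $(g,j)(g',j')$ the type $(g'-g,j')$. The types occurring inside the words $\theta(a)$ form the set $\Omega=(V\times\{0\})\cup\{(0,1)\}$, which has $k$ elements. The two-letter word at the junction of $\theta(g,j)\theta(g',j')$ is $(g,0)(g',j')$, which has the same type as $(g,j)(g',j')$. Hence $\Omega$ is the set of all legal types, and $W=F_0$ consists of the fixed points with seeds
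\[
(g,0)\cdot(g',j),\qquad(g'-g,j)\in\Omega.
\]
These form $k$ free $Q$-orbits. The image of an $\e_t$ of rank $c$ is one of these orbits, and each orbit occurs by Proposition \ref{standard}(4). So $q=k$.

The point $\e_tx$ is determined by $x_{t-1}x_t$, and has the letter $x_t$ at index $0$. For $t<0$, the kernel of $\e_t$ is therefore that of the function $g$. The map $\e_0$ is the identity, of rank greater than $c$. For $t>0$, the letter $x_t$ is an injective function of $g'+ijs$, where $i$ is determined modulo $n-1$ by the most significant digit of $t$. So if $\e_t$ has rank $c$, its kernel is that of $g'+ijs$. This does happen whenever $t-1$ and $t$ have the same most significant digit, so every $i$ occurs.

These $n$ kernels are distinct. Since $|V|\geq2$, there are two seeds with $j=0$, equal $g'$ and different $g$; this separates the kernel of $g$ from the others. The kernel of $g'+ijs$ identifies $(0,0)\cdot(0,1)$ with $(g,0)\cdot(g,0)$ exactly when $g=is$; this separates the others from one another. So $\mi=n$.
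\end{xmpl}

\begin{xmpl}\label{huge}
Take $n=k=3$ in Example \ref{family}, so that $Q=\{0,s\}$ and there are four letters, and write the first letter of each $\theta(g,j)$ twice. Almost all fibres still have two points, so $c=2$. The digits $0$ and $1$ now give identity columns. Let $z\notin\Z$ use only these digits. Then $x\mapsto x_0=(g,j)$ is a bijection $F_z\to\A$, by \eqref{uncollared}. By Lemma \ref{kernels}, for every digit $d$ the kernel of $\psi_{w_*d}\circ\be_0$ on $F_z$ is that of an element of $K$. Looking at middle letters, we see that this is the kernel of $g$ for $d=2$, and of $g+js$ for $d=3$. So $\Sigma'$ is uncountable, and $(\mi,q)=(2^\cc,2^\cc)$. The differences of singular points generate all of $\Z(r)$ here, so the criterion of \cite{Kel} does not apply. Theorem \ref{group} still gives $|G|=2^\cc$.
\end{xmpl}

\begin{xmpl}\label{mixed}
Take $\theta$ with $\mi(\theta)=n<\infty$, and pass to a power so that $r\geq4$. Let $\theta'(a)=aa01\ldots1$ be the substitution of length $r$ on $\{0,1\}$. It has $c=1$, and every $z\notin\Z$ with digits in $\{0,1\}$ is singular for it. So $q(\theta')=2^\cc$.

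Some power of the coordinatewise product of $\theta$ and $\theta'$ restricts to a primitive substitution $\theta''$ on a subset of $\A\times\{0,1\}$. The system $X_{\theta''}\subset X_\theta\times X_{\theta'}$ projects onto both factors, and the two coordinates of any of its points lie above the same element of $\Z(r)$. By Proposition \ref{standard}(6), $q(\theta'')=2^\cc$. Since $\theta'$ has $c=1$, an element of a minimal ideal identifies two points of $X_{\theta''}$ exactly when it identifies their first coordinates. So $\mi(\theta'')=n$ by Lemma \ref{kerim}. This is an instance of McMahon's observation that proximal extensions preserve the number of minimal ideals (see \cite{GG}).
\end{xmpl}

\begin{thm}\label{range}
The pairs $(\mi(\theta),q(\theta))$ of primitive aperiodic substitutions of constant length are exactly
\[
(1,2),\qquad(2,2),\qquad(n,k),\qquad(n,2^\cc),\qquad(2^\cc,2^\cc),
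\]
for integers $n\geq1$ and $k\geq3$. In particular, for every $n\geq1$ there is a minimal PI cascade with exactly $n$ minimal ideals.
\end{thm}

\begin{proof}
No other pair occurs, by Theorem \ref{main}, the inclusion $\Sigma'\subset\Sigma$, and Proposition \ref{two}. Examples \ref{bij} and \ref{toep}--\ref{mixed} realise all the listed pairs. A minimal metric system with fewer than $2^\cc$ minimal ideals is PI \cite{GG}.
\end{proof}

\end{document}
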